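\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\large\bf Infrared Renormalons Survive in the Conformal Window}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2mm}

\begin{center}
{\large\bf Abstract}
\end{center}

{\small It has been argued that large-$N$ supersymmetric QCD has no infrared
renormalons in the conformal window. I show that it has them. First I sum the
bubble chain for the Adler function in closed form. Its leading infrared
renormalon is of order $\Lambda^2/Q^2$ and conspires with the Konishi operator.
Then I prove that the other planar graphs cannot cancel it throughout the
window. With no assumption on the Borel plane, the values of $x=N_f/N<3$ for
which the only singularities are on the ultraviolet cut obey
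$\int dx/(3-x)\leq\ln 2$. They fill at most half of the window, and a vanishing
fraction of it near the weakly coupled edge. If near that edge singularities can
occur only at the standard integer positions, then each infrared renormalon is
present for all $x$ outside a discrete set. Analogous statements hold in
non-supersymmetric QCD.}

\section{Introduction}
\label{intro}

A chain of bubbles inserted in a gluon line generates integrals of the type
\beq
\int_0^{Q^2}\frac{dk^2}{k^2}\left(\frac{k^2}{Q^2}\right)^{p}\alpha(k^2)\,.
\label{model}
\eeq
Their expansion in $\alpha(Q^2)$ has coefficients growing as $n!$. The Borel
transform is singular at $u=p$, and the Borel sum is ambiguous at the level
$(\Lambda^2/Q^2)^p$. This is the infrared (IR) renormalon \cite{tH,Beneke}. In
the operator product expansion (OPE) the ambiguity cancels against that of a
vacuum expectation value (VEV) of dimension $2p$ \cite{Parisi}. The cancellation
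is known as the conspiracy.

Supersymmetry forbids the gluon condensate, which is the leading partner in QCD.
This prompted Dunne, Shifman and \"Unsal \cite{DSU} to reconsider renormalons in
supersymmetric QCD (SQCD). Below the conformal window they expected a
singularity at $u=1$ associated with a squark bilinear. Inside the window they
argued that IR renormalons disappear altogether. Shifman \cite{Shifman}
developed the latter argument in the planar limit, where instantons and the
growth in the number of graphs play no role. The coupling never exceeds its
fixed-point value, so (\ref{model}) is well defined. From this he concluded that
there are no IR renormalons and no need for a conspiracy.

For the integral (\ref{model}) itself this inference is known to fail. Grunberg
\cite{Grunberg} and Dokshitzer and Uraltsev \cite{DU} showed that its Borel
singularity generically persists when the coupling has a fixed point. Their
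result does not decide the question in the gauge theory, because (\ref{model})
is only a model of it. In the window nothing suppresses the remaining graphs,
and in a supersymmetric theory one may well suspect that they cancel the chain.
The chain is the complete answer only for $N_f\to\infty$, where asymptotic
freedom is lost. It is an old expectation that a renormalon seen at large $N_f$,
or at a large number of field components, can cancel elsewhere only by accident
(see \cite{Beneke,Riv}). Below I turn this expectation into a theorem on the sum
of all planar graphs.

There are two steps. The first is the calculation of the chain for the Adler
function of SQCD, with gluon, gluino and auxiliary field all included. The
result, Eq.~(\ref{F}), is the supersymmetric counterpart of the
Beneke--Broadhurst formula \cite{BB}. It has poles at all nonzero integers.

The second step uses the fact that the $n$-th Taylor coefficient of the Borel
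transform is a polynomial of degree at most $n$ in
\beq
y=\frac{1}{3-N_f/N}\,.
\label{y}
\eeq
The chain is the value of this polynomial at $y=0$. The conformal window is the
half-line $y>2/3$. A polynomial that is large at the origin cannot be small on a
long stretch of a half-line, and this carries the singularity of the chain into
the window. Theorem~\ref{t1} makes this precise without any hypothesis and
disproves the claim of \cite{DSU,Shifman}. Theorem~\ref{t2} adds the standard
hypothesis on where singularities are allowed. It then shows that the
renormalons are present at their expected positions, except at isolated values
of $N_f/N$.

The paper is organized as follows. Section~\ref{pre} fixes the notation and
establishes the dependence on $N_f$. In Sec.~\ref{chain} I calculate the chain
and identify its conspiracy partner. Section~\ref{arg} contains the two
theorems. Section~\ref{other} deals with ordinary QCD and with pure
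supersymmetric Yang--Mills theory, and Sec.~\ref{concl} concludes. The loop
integrals are done in the Appendix.

\section{Preliminaries}
\label{pre}

Consider SU$(N)$ SQCD with $N_f$ massless flavors at the origin of the moduli
space. Let $N\to\infty$ at fixed
\beq
x=\frac{N_f}{N}\,,\qquad a=\frac{N\alpha}{2\pi}\,.
\eeq
The coupling runs according to \cite{NSVZ}
\beq
\frac{da}{d\ln\mu^2}=-\frac12\left[\,b\,a^2+(3-2x)\,a^3+\dots\right],
\qquad b=3-x\,,
\label{beta}
\eeq
and the conformal window is $\frac32<x<3$ \cite{Sei}.

As in \cite{Shifman}, the observable is the Adler function of the baryon
current, with unit charges. The lowest component of the current supermultiplet
is the squark bilinear
$J=\sum_f(\phi^\dagger\phi-\tilde\phi^\dagger\tilde\phi)$. Supersymmetry makes
the form factors of the scalar, spinor and vector components equal \cite{MSS}.
We may therefore use the Fourier transform $\Pi(Q^2)$ of $\langle JJ\rangle$ and
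write\,\footnote{This is the derivative with respect to momentum. The exact
relation $D\propto1-\gamma$ of \cite{SS} is derived for the derivative with
respect to the cutoff. Beyond two loops the two differ by scheme-dependent terms,
cf.\ \cite{KS}. I do not use that relation.}
\beq
D(Q^2)\propto-Q^2\frac{d\Pi}{dQ^2}\,,\qquad
D=\frac32NN_f\Big[1+\sum_{n\geq0}r_n(x)\,a^{n+1}\Big],\quad a=a(Q^2)\,.
\eeq
The scheme is any supersymmetric minimal one, such as $\overline{\rm DR}$. What
matters is that subtractions are made graph by graph, with no extra dependence
on $N_f$ put in by hand. Some such restriction is needed in any discussion of
renormalons, since $D$ could otherwise be declared to be the coupling.

The Borel transform is
\beq
B(u;y)=\sum_{n\geq0}\frac{r_n(x)}{n!}\left(\frac{2u}{b}\right)^n
\equiv\sum_{n\geq0}p_n(y)\,u^n\,,\qquad y=\frac1b\,,
\label{B}
\eeq
and the Borel sum is $(2/b)\int_0^\infty du\,e^{-2u/(ba)}B$. A singularity at
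$u=k$ corresponds to $(\Lambda^2/Q^2)^k$. The ultraviolet (UV) renormalons lie
on the ray $u\leq-1$ and cause no ambiguity. In this language the claim of
\cite{Shifman} is that, in the window, $B$ is holomorphic off this ray.

\vspace{2mm}

{\em Dependence on $N_f$}: \hspace{2mm} Use supergraphs, or components with the
auxiliary field retained, so that different matter loops share no vertices. A
graph contributing to $r_n$ has $n+2$ loops. Let $h$ of them be matter loops,
each giving a factor $N_f$, and shrink these to points. The result is a
connected graph with $n+2-h$ loops. It cannot fall apart when one line is cut,
since that line would carry an adjoint index between two color singlets. Hence
it has at least one loop, and $h\leq n+1$. Subtractions carry the flavor factor
of the graph they belong to. One factor $N_f$ is in the normalization of $D$, so
$r_n(x)$ is a polynomial of degree at most $n$. Substituting $x=3-1/y$ in
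(\ref{B}) we find
\beq
p_n(y)\ \ \mbox{is a polynomial of degree at most}\ n\,.
\label{poly}
\eeq

The value $p_n(0)$ is fixed by the graphs with $h=n+1$. For these the shrunken
graph is a single ring of matter loops. If the two currents sit on different
loops of the ring, each of those loops vanishes by charge conjugation. Otherwise
we have the bubble chain. Thus $B(u;0)$ is exactly the Borel transform of the
chain.

\section{The bubble chain in SQCD}
\label{chain}

The matter bubble is the same for the gluon, the gluino and the auxiliary field.
Iterating it multiplies all three propagators by
\beq
f(k^2)=\left[1+\frac{xa}{2}\left(\ln\frac{\mu^2}{k^2}+c\right)\right]^{-1},
\eeq
where $c$ is a scheme constant ($c=2$ in $\overline{\rm DR}$). At $y=0$ the
transformation (\ref{B}) replaces $f$ by $(e^c\mu^2/k^2)^u$. One sets $\mu=Q$
after differentiating with respect to $Q^2$.

I work in the Wess--Zumino gauge. Since $J$ is gauge invariant, the longitudinal
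part of the gluon propagator drops out and we can take
$\delta_{\mu\nu}f/k^2$. Let $\int_k=\int d^4k/(2\pi)^4$. For a squark of
momentum $p$, with $l=p+k$, the correction to the inverse propagator is
\beq
g^2C_F\int_k\frac{f(k^2)}{k^2\,l^2}
\Big[\,4l^2-(2l-k)^2+k^2-4\,k\cdot l\,\Big]=0\,.
\label{se}
\eeq
The four terms are the seagull, the gluon, the auxiliary field and the gluino.
They cancel in the integrand.

What remains is the exchange of a gluon or an auxiliary field between the two
squark lines. Let $q^2=Q^2$, and let $p_1=p$, $p_2=p+k$, $p_3=p+k+q$, $p_4=p+q$.
The two exchanges give the numerator $(p_1+p_2)\cdot(p_3+p_4)-k^2$. For each
squark component the correction to the free result $-(16\pi^2)^{-1}\ln Q^2$ is
then
\beq
\delta\Pi=g^2C_F\int_k\frac{f(k^2)}{k^2}\,H(k,q)\,,\qquad
H=\int_p\frac{\sum_ip_i^2-2k^2-2q^2}{p_1^2\,p_2^2\,p_3^2\,p_4^2}\,.
\label{H}
\eeq
After symmetrization under $k\to-k$ this agrees with the known two-loop
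supergraph integrand, see Eq.~(20) of \cite{KS}.

Write the angular average of $H$ as $h(\tau)/(16\pi^2Q^2)$, with
$\tau=k^2/Q^2$. Since $H$ is symmetric in $k$ and $q$, we have
$h(\tau)=h(1/\tau)/\tau$. In the Appendix I show that for $\tau\leq1$
\beq
\frac{h(\tau)}{4}=1+\sum_{j\geq1}(-\tau)^j
\left[\frac{2j+1}{j^2(j+1)^2}-\frac{\ln\tau}{j(j+1)}\right].
\label{h}
\eeq
Now use $g^2C_F/4\pi^2\to a$ and differentiate (\ref{H}) with respect to $Q^2$.
This gives $B(u;0)=e^{cu}F(u)$ with
\beq
F(u)=\frac14\int_0^\infty d\tau\,\tau^{-u}\,\frac{d(\tau h)}{d\tau}\,.
\label{Fint}
\eeq
The integral converges for $|{\rm Re}\,u|<1$, so no further subtraction is
needed. Its value, also derived in the Appendix, is
\beq
\boxed{\;F(u)=\frac{1}{1-u}\sum_{j\geq1}(-1)^{j+1}
\left[\frac{1}{(j+u)^2}+\frac{1}{(j+1-u)^2}\right].\;}
\label{F}
\eeq
The sum equals one at $u=0$ and at $u=1$. Hence $F$ has a simple pole at $u=1$,
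where $F\approx1/(1-u)$. It has double poles at $u=2,3,\dots$ and at
$u=-1,-2,\dots$ Supersymmetry removes none of the poles found in QCD, and it adds
one closer to the origin.

The expansion $F=1+3\,[1-\zeta(3)]\,u+\dots$ provides two checks. The first term
gives $r_0=1$, in agreement with \cite{SS}. In supersymmetric QED the second
term contributes $-3N_f\alpha^2[1-\zeta(3)]/2\pi^2$ to the normalized
Gell-Mann--Low function. This is the three-loop result in Eq.~(39) of \cite{KS}.

\vspace{2mm}

{\em The conspiracy partner}: \hspace{2mm} The pole at $u=1$ comes from
$h(0)=4$. Summed over the $2NN_f$ squark components, the region $k\ll Q$ gives
\beq
\delta\Pi_{\rm soft}=\frac{4(N^2-1)N_f\,g^2}{16\pi^2Q^2}
\int_k\frac{f(k^2)}{k^2}\,.
\label{soft}
\eeq
The tree-level OPE of $\Pi$ contains the term $2\langle K\rangle/Q^2$, where
$K=\sum_f(\phi^\dagger\phi+\tilde\phi^\dagger\tilde\phi)$ is the Konishi
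operator. An independent calculation in the Appendix gives, for the same chain,
\beq
\langle K\rangle=\frac{2(N^2-1)N_f\,g^2}{16\pi^2}\int_k\frac{f(k^2)}{k^2}\,.
\label{K}
\eeq
Thus (\ref{soft}) is exactly $2\langle K\rangle/Q^2$, and the conspiracy works
with the correct coefficient. This confirms the partner suggested in \cite{DSU}
for $x<\frac32$.

There is no conflict with the vanishing of the gluon condensate. By the Konishi
anomaly \cite{Kon}, the supersymmetric completion of $G_{\mu\nu}^2$ is the
highest component of the multiplet whose lowest component is $K$. Unbroken
supersymmetry sets the VEV of the former to zero and leaves that of the latter
free.

\section{Arguments for the sum of all planar graphs}
\label{arg}

From here on I use only two facts: the polynomial property (\ref{poly}) and the
poles of $B(u;0)$. The tools come from potential theory \cite{Ran}.
Lemma~\ref{l1} is an inequality of the P\'olya--Remez type, and Lemma~\ref{l2}
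is a special case of a result of M\"uller and Yavrian \cite{MY}. I include short
proofs of both.

For a set $S$ of positive numbers define the logarithmic length
\beq
\ell(S)=\int_S\frac{dy}{y}\,.
\eeq
In terms of $x$ the measure is $dx/(3-x)$. The conformal window has infinite
logarithmic length because it extends up to $x=3$.

\begin{lemma}
\label{l1}
Let $P$ be a polynomial of degree at most $n$ with $|P(0)|\geq\lambda^n$, where
$n\geq1$ and $\lambda>1$. Let $S$ be the set of $r>0$ such that $|P|\leq1$ at
some point of the circle $|y|=r$. Then
\beq
\ell(S)\leq\kappa(\lambda)\equiv2\ln\frac{\lambda+1}{\lambda-1}\,.
\eeq
\end{lemma}

\begin{proof}
If $P$ is constant, $S$ is empty. Otherwise let $y_1,\dots,y_m$ be its zeros,
$m\leq n$, and put
\beq
\Phi(z)=\lambda\prod_{j=1}^m\left(1-\frac{z}{|y_j|}\right)^{1/n},\qquad
\Psi(z)=\ln\frac{\Phi(z)+1}{\Phi(z)-1}\,.
\eeq
Since $|1-y/y_j|\geq\big|1-|y|/|y_j|\big|$, we have $|\Phi|\leq1$ on $S$.

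For ${\rm Im}\,z>0$ the phase of $\Phi$ lies in $(-\pi,0)$, and therefore
$0<{\rm Im}\,\Psi<\pi$. On the negative axis and near the origin $\Phi>1$, so
$\Psi$ is real and analytic there. At infinity $\Psi$ falls off as a power, and
on the positive axis its singularities are at worst logarithmic. Hence it obeys
the dispersion relation
\beq
\ln\frac{\lambda+1}{\lambda-1}=\Psi(0)
=\frac1\pi\int_0^\infty\frac{dr}{r}\,{\rm Im}\,\Psi(r+i0)\,.
\eeq
The real part of $(\Phi+1)/(\Phi-1)$ has the sign of $|\Phi|^2-1$. Thus
${\rm Im}\,\Psi\geq\pi/2$ on $S$, and the right-hand side is at least
$\ell(S)/2$.
\end{proof}

Let $\Omega\neq\mathbb{C}$ be a simply connected domain of the Borel plane
containing the origin. Let $w(u)$ map it conformally onto the unit disk, with
$w(0)=0$. Re-expand the formal series (\ref{B}) as
\beq
B(u;y)=\sum_{n\geq0}q_n(y)\,w^n\,.
\label{q}
\eeq
Each $q_n$ is a combination of $p_0,\dots,p_n$ with coefficients independent of
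$y$. So $q_n$ is again a polynomial of degree at most $n$. I say that $B$ is
holomorphic in $\Omega$ if (\ref{B}) converges near the origin and continues
analytically to $\Omega$. By the Cauchy--Hadamard formula this is equivalent to
\beq
\limsup_{n\to\infty}|q_n(y)|^{1/n}\leq1\,.
\label{CH}
\eeq

\begin{theorem}
\label{t1}
Suppose that $\Omega$ contains $u=1$, and let $\rho=|w(1)|$. Let $E_\Omega$ be
the set of $y>0$ for which the Borel transform of the complete planar series is
holomorphic in $\Omega$. Then
\beq
\ell(E_\Omega)\leq2\ln\frac{1+\rho}{1-\rho}\,.
\label{main}
\eeq
\end{theorem}

\begin{proof}
The function $B(u;0)$ is meromorphic and has a pole at $u=1$. Therefore
$\limsup|q_n(0)|^{1/n}\geq1/\rho$. Choose $\lambda>1$ and $A>1$ with
$\lambda A<1/\rho$. Then $|q_n(0)|\geq(\lambda A)^n$ along an infinite sequence
of $n$. For these $n$, Lemma~\ref{l1} applied to $q_n/A^n$ shows that
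\beq
S_n=\{y>0:\ |q_n(y)|\leq A^n\}
\eeq
has $\ell(S_n)\leq\kappa(\lambda)$. By (\ref{CH}), every point of $E_\Omega$
belongs to all but finitely many $S_n$. Fatou's lemma gives
$\ell(E_\Omega)\leq\kappa(\lambda)$. Now let $\lambda\to1/\rho$.
\end{proof}

To test the claim of \cite{Shifman}, take for $\Omega$ the plane cut along
$u\leq-1$. Then
\beq
w(u)=\frac{\sqrt{1+u}-1}{\sqrt{1+u}+1}\,,
\label{w}
\eeq
and (\ref{main}) becomes
\beq
\boxed{\;\int_{\mbox{\scriptsize no singularities off the UV cut}}
\frac{dx}{3-x}\;\leq\;\ln2\,.\;}
\label{ln2}
\eeq
The claim would make this integral infinite, so it is false. More precisely, a
subset of the window of ordinary length $m$ has logarithmic length at least
$-\ln(1-2m/3)$. Hence (\ref{ln2}) allows at most half of the window. The allowed
fraction of the interval $3-\eta<x<3$ is bounded by the tail of the convergent
integral (\ref{ln2}), so it tends to zero with $\eta$. The claim thus fails for
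most $x$ near the weakly coupled edge, where the argument for it looked safest.

Two other choices of $\Omega$ are instructive. The first is an arbitrarily thin
neighborhood of the segment $[0,1]$. The bound is still finite, so for most $x$
near the edge the obstruction lies next to this segment. The second is the disk
$|u|<R$, for which the bound tends to zero as $R\to\infty$. Hence $B$ can be
entire only on a set of measure zero. For almost every $x$ in the window,
$\limsup(|r_n|/n!)^{1/n}>0$.

\vspace{2mm}

Theorem~\ref{t1} does not say exactly where the singularity is. For that I use
the premise, shared by \cite{Shifman} and the renormalon literature
\cite{Beneke,Parisi}, that the planar Borel transform has no singularities other
than renormalons. It will be needed only near $x=3$, because of the following
lemma.

\begin{lemma}
\label{l2}
If (\ref{CH}) holds for all sufficiently large real $y$, then for every $R>0$
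\beq
\limsup_{n\to\infty}\,\max_{|y|\leq R}|q_n(y)|^{1/n}\leq1\,.
\label{unif}
\eeq
Consequently $B(u;y)$ is jointly holomorphic in $\Omega\times\mathbb{C}$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $\lambda,A>1$ and points $z_n$, $|z_n|\leq R$, such
that $|q_n(z_n)|\geq(\lambda A)^n$ for infinitely many $n$. Apply
Lemma~\ref{l1} to $q_n(z_n+\,\cdot\,)/A^n$. For real $y\geq2R$ the distance
$r=|y-z_n|$ increases with $y$, and
\beq
\frac{dr}{r}=\frac{y-{\rm Re}\,z_n}{|y-z_n|^2}\,dy\geq\frac29\,\frac{dy}{y}\,.
\eeq
So the set of $y\geq2R$ with $|q_n(y)|\leq A^n$ has logarithmic length at most
$\frac92\kappa(\lambda)$. By (\ref{CH}) and Fatou's lemma a half-line would then
have finite logarithmic length, which is absurd. Finally, (\ref{unif}) makes the
series (\ref{q}) converge locally uniformly in both variables.
\end{proof}

\begin{theorem}
\label{t2}
Let $I$ be an arbitrarily short interval $3-\eta<x<3$.

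(a) Suppose that for $x\in I$ the Borel transform is holomorphic in the plane cut
along $u\leq-1$ and $u\geq1$. Then it is singular at $u=1$ for almost every real
$x$.

(b) Suppose that for $x\in I$ it is holomorphic in every simply connected domain
that contains the origin and no other integer. Fix $k=1,2,\dots$ Then it is
singular at $u=k$, approached from the upper half-plane, for all $x\neq3$ outside
a set whose only possible accumulation point is $x=3$.
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{l2}, $B$ is holomorphic in the doubly cut plane for all $y$.
With $w$ from (\ref{w}), let $\Omega_1$ be the domain $|w|<w(1)$. Its closure
meets the cuts only at $u=1$. Let $q_n$ be the coefficients (\ref{q}) for
$\Omega_1$. They obey (\ref{unif}). If $u=1$ is a regular point for some $y$,
then $B$ is holomorphic near the closure of $\Omega_1$, and
$\limsup|q_n(y)|^{1/n}<1$.

Suppose this happens on a real set of positive measure. Then there are
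$\epsilon>0$ and a subset $S\subset(-R,R)$ of positive measure on which
$|q_n|\leq e^{-\epsilon n}$ for all large $n$. Let $\omega(y)>0$ be the harmonic
measure of $S$ in the upper, or the lower, half of the disk $|y|<R$. The function
$\ln|q_n|$ is subharmonic, so (\ref{unif}) implies
\beq
\frac1n\ln|q_n(y)|\leq-\epsilon\,\omega(y)+o(1)
\eeq
uniformly in both half-disks. Averaging over the circle $|y|=R/2$ gives
$\limsup|q_n(0)|^{1/n}<1$. This contradicts the pole of $B(u;0)$ at $u=1$.

(b) Go from $0$ to $k-\frac12$ along a semicircle in the upper half-plane.
Continue to $k+\frac12$ along the upper or the lower half of the circle
$|u-k|=\frac12$. Call the two paths $\Gamma_+$ and $\Gamma_-$. Let $\Omega_\pm$
consist of a thin neighborhood of the first semicircle and of the disk
$|u-k|<\frac34$, slit from its center downward or upward, respectively. These
domains are simply connected, contain $\Gamma_\pm$, and contain no nonzero
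integer. By Lemma~\ref{l2}, $B$ is holomorphic in $\Omega_\pm\times\mathbb{C}$.

Let $m_k$ be the order of the pole of (\ref{F}) at $u=k$. Then
\beq
L_k(y)=\left(\int_{\Gamma_-}-\int_{\Gamma_+}\right)du\,(u-k)^{m_k-1}B(u;y)
\label{L}
\eeq
is an entire function of $y$. At $y=0$ it equals $2\pi i$ times the leading
Laurent coefficient of the chain, which is not zero. Hence the zeros of $L_k$
are isolated, and they can accumulate only at $y=\infty$, that is at $x=3$. If
$B$ is regular at $u=k$, its two continuations agree in the disk and $L_k(y)=0$
by Cauchy's theorem. So the exceptional values are among these zeros.
\end{proof}

Under hypothesis (b), then, a closed subinterval of the window contains at most
finitely many $x$ at which the leading renormalon is absent. Wherever
$L_1\neq0$, the Laplace integrals along $\Gamma_+$ and $\Gamma_-$ differ. Indeed,
their difference is entire in $1/a$ and is proportional to $L_1$ at $1/a=0$.
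This difference is the renormalon ambiguity. Note also that the $L_k$ are
analytic at $x=\frac32$. The Borel singularities therefore cannot switch off at
the lower edge of the window, as was proposed in \cite{DSU}.

The isolated exceptions cannot be excluded on the basis of the two facts I have
used. With $p=1$ and the two-loop coupling (\ref{beta}), the integral
(\ref{model}) has the Borel transform \cite{Grunberg,DU}
\beq
\frac{e^{-\delta u}}{(1-u)^{1+\delta}}\,,\qquad\delta=4y-6y^2\,.
\eeq
This function obeys (\ref{poly}) and has a pole at $u=1$ when $y=0$. It is entire
when $\delta$ is a negative integer, and such values accumulate at $x=3$. The
same example shows what the fixed point does achieve. The integral (\ref{model})
is unambiguous, but it equals an ambiguous Borel sum plus an ambiguous power
term \cite{Grunberg,DU}. A bounded coupling does not make the conspiracy
unnecessary.

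\section{Remarks on QCD and supersymmetric Yang--Mills}
\label{other}

The absence of IR renormalons was also expected \cite{DSU,Shifman} in the
Banks--Zaks window \cite{BZ} of ordinary QCD. The counting of Sec.~\ref{pre}
applies to its Adler function in the $\overline{\rm MS}$ scheme, with
$b=(11-2x)/3$. Up to a factor without zeros or poles, the chain is \cite{BB}
\beq
\frac{1}{2-u}\sum_{j\geq2}\frac{(-1)^j\,j}{[\,j^2-(1-u)^2\,]^2}\,.
\eeq
It has a simple pole at $u=2$ and double poles at $u=3,4,\dots$ and
$u=-1,-2,\dots$ The proofs of Sec.~\ref{arg} go through with $u=1$ replaced by
$u=2$. With no hypothesis, the values of $x<\frac{11}{2}$ for which the planar
series has no singularities off the UV cut obey
\beq
\int\frac{dx}{\frac{11}{2}-x}\leq\ln3\,.
\eeq
Under hypothesis (b), imposed near $x=\frac{11}{2}$, the gluon condensate
renormalon is present for all $x$ outside a discrete set. These statements
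concern the expansion in $\alpha(Q^2)$ along the flow. They do not contradict
the absence of renormalons in expansions at the fixed point itself \cite{GG}.

The conjecture of \cite{Shifman} on pure supersymmetric Yang--Mills theory is
neither proved nor disproved here. My arguments concern generic $N_f/N$ and do
not decide any single value. Moreover, the pure theory has no Konishi operator.
The OPE argument of \cite{DSU}, which places its first renormalon at dimension
six, is not affected.

\section{Conclusions}
\label{concl}

The bubble chain of SQCD is given by Eq.~(\ref{F}). Its leading IR renormalon is
of order $\Lambda^2/Q^2$, and its partner in the OPE is the Konishi operator
rather than the gluon condensate. Because the perturbative coefficients are
polynomials in $N_f$, the remaining planar graphs cannot make the Borel plane
free of IR singularities throughout the conformal window. The bound (\ref{ln2})
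expresses this and requires no assumption. The sharper statement, that each IR
renormalon is present except at isolated values of $N_f/N$, assumes that near
$N_f=3N$ singularities occur only at integer $u$. I have not proved this
standard assumption.

\section*{Appendix}

{\em The function $h(\tau)$}: \hspace{2mm} Let $\theta$ be the angle between $k$
and $q$, and let $\tau<1$. Cancelling $p_1^2$ or $p_3^2$ in (\ref{H}) gives the
triangle
\beq
T(\theta)=\int_p\frac{1}{p^2(p+k)^2(p+q)^2}\,,
\eeq
while cancelling $p_2^2$ or $p_4^2$ gives $T(\pi-\theta)$. Expand the last two
propagators in the polynomials $U_n(\cos\theta)=\sin(n+1)\theta/\sin\theta$
\cite{CKT}. The angular integral sets their indices equal and supplies a factor
$1/(n+1)$. The radial regions $|p|<|k|$, $|k|<|p|<|q|$ and $|p|>|q|$ give
$\tau^{n/2}$ times $1/(n+1)$, $-\ln\tau$ and $1/(n+1)$, respectively. Thus
\beq
16\pi^2Q^2\,T(\theta)=\sum_{n\geq0}\tau^{n/2}\,t_{n+1}\,U_n(\cos\theta)\,,
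\qquad t_m=\frac{2}{m^2}-\frac{\ln\tau}{m}\,.
\eeq
The identity $p_1^2+p_3^2-p_2^2-p_4^2=2k\cdot q$ reduces the box with unit
numerator to $[T(\theta)-T(\pi-\theta)]/(k\cdot q)$, in which only odd $n$
survive. The angular average of $U_n$ is $\delta_{n0}$. Together with
$U_n+U_{n-2}=2\cos\theta\,U_{n-1}$, this shows that the average of
$U_{2j-1}/\cos\theta$ is $2(-1)^{j-1}$. Therefore
\beq
h(\tau)=4t_1-8(1+\tau)\sum_{j\geq1}(-\tau)^{j-1}\,t_{2j}\,.
\eeq
Collecting powers of $\tau$ gives (\ref{h}).

\vspace{2mm}

{\em The Mellin transform}: \hspace{2mm} For $0<{\rm Re}\,u<1$ integrate
(\ref{Fint}) by parts and use $h(\tau)=h(1/\tau)/\tau$. This gives
$F(u)=u\,[M(u)+M(1-u)]$, where
\begin{align}
M(s)&=\frac14\int_0^1d\tau\,\tau^{s-1}h(\tau)\nonumber\\
&=\frac1s+\sum_{j\geq1}(-1)^j
\left[\frac{2j+1}{j^2(j+1)^2(j+s)}+\frac{1}{j(j+1)(j+s)^2}\right].
\end{align}
The square bracket is equal to
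\beq
\frac{1}{j^2s}+\frac{1}{(j+1)^2(1-s)}-\frac{1}{s(1-s)(j+s)^2}\,.
\eeq
Add the terms with $s=u$ and $s=1-u$, and use
$\sum_{j\geq1}(-1)^j[j^{-2}+(j+1)^{-2}]=-1$. The first two fractions then cancel
$1/u+1/(1-u)$, and the third gives (\ref{F}).

\vspace{2mm}

{\em The VEV of $K$}: \hspace{2mm} Add the soft term $m^2K$ to the Lagrangian, so
that $\langle K\rangle$ is the derivative of the vacuum energy at $m^2=0$. The
one-loop form factors $C_0$, $C_{1/2}$, $C_1$ of the auxiliary field, the gluino
and the gluon \cite{MSS} then split. Put $\nu=m^2/k^2$. In units of
$N_f/16\pi^2$, and up to $O(\nu^2\ln\nu)$, their shifts are
\begin{align}
\delta C_0&=-\int_0^1dz\,\ln\Big(1+\frac{\nu}{z(1-z)}\Big)
=-2\nu(1-\ln\nu)\,,\nonumber\\
\delta C_{1/2}&=-\int_0^1dz\,2z\,\ln\Big(1+\frac{\nu}{1-z}\Big)
=-2\nu(1-\ln\nu)+2\nu\,,\\
\delta C_1&=-\int_0^1dz\,(1-2z)^2\ln\Big(1+\frac{\nu}{z(1-z)}\Big)
=-2\nu(1-\ln\nu)+4\nu\,.\nonumber
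\end{align}
The ring of bubbles shifts the vacuum energy by
\beq
\delta{\cal E}=\frac{N^2-1}{2}\,\frac{N_f\,g^2}{16\pi^2}\int_kf(k^2)
\left(3\,\delta C_1-4\,\delta C_{1/2}+\delta C_0\right).
\eeq
The logarithms cancel and the bracket equals $4\nu$, which gives (\ref{K}). The
same term is familiar from gauge mediation with a nonzero messenger supertrace
\cite{PT}.

This result does not contradict (\ref{se}). With $K$ inserted, the separate
squark loops diverge at fixed $k$. Their gauge-invariant regularization leaves a
finite remainder, which the form factors above include automatically.

\begin{thebibliography}{99}
\small

\bibitem{tH}
G.~'t Hooft, in {\em The Whys of Subnuclear Physics}, ed.\ A.~Zichichi
(Plenum, 1979).

\bibitem{Beneke}
M.~Beneke, Phys.\ Rept.\ {\bf 317}, 1 (1999) [hep-ph/9807443].

\bibitem{Parisi}
G.~Parisi, Nucl.\ Phys.\ B {\bf 150}, 163 (1979);
A.~H.~Mueller, Nucl.\ Phys.\ B {\bf 250}, 327 (1985).

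\bibitem{DSU}
G.~V.~Dunne, M.~Shifman and M.~\"Unsal, Phys.\ Rev.\ Lett.\ {\bf 114}, 191601
(2015) [arXiv:1502.06680].

\bibitem{Shifman}
M.~Shifman, {\em Infrared Renormalons in Supersymmetric Theories},
arXiv:2211.05090.

\bibitem{Grunberg}
G.~Grunberg, Phys.\ Lett.\ B {\bf 372}, 121 (1996) [hep-ph/9512203].

\bibitem{DU}
Yu.~L.~Dokshitzer and N.~G.~Uraltsev, Phys.\ Lett.\ B {\bf 380}, 141 (1996)
[hep-ph/9512407].

\bibitem{Riv}
V.~Rivasseau, {\em From Perturbative to Constructive Renormalization}
(Princeton University Press, 1991).

\bibitem{BB}
M.~Beneke, Nucl.\ Phys.\ B {\bf 405}, 424 (1993);
D.~J.~Broadhurst, Z.\ Phys.\ C {\bf 58}, 339 (1993).

\bibitem{NSVZ}
V.~A.~Novikov, M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov,
Nucl.\ Phys.\ B {\bf 229}, 381 (1983); Phys.\ Lett.\ B {\bf 166}, 329 (1986).

\bibitem{Sei}
N.~Seiberg, Nucl.\ Phys.\ B {\bf 435}, 129 (1995).

\bibitem{MSS}
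P.~Meade, N.~Seiberg and D.~Shih, Prog.\ Theor.\ Phys.\ Suppl.\ {\bf 177}, 143
(2009) [arXiv:0801.3278].

\bibitem{SS}
M.~Shifman and K.~Stepanyantz, Phys.\ Rev.\ Lett.\ {\bf 114}, 051601 (2015)
[arXiv:1412.3382].

\bibitem{KS}
A.~L.~Kataev and K.~V.~Stepanyantz, {\em Scheme independent consequence of the
NSVZ relation for ${\cal N}=1$ SQED with $N_f$ flavors}, arXiv:1311.0589.

\bibitem{Kon}
K.~Konishi, Phys.\ Lett.\ B {\bf 135}, 439 (1984).

\bibitem{Ran}
T.~Ransford, {\em Potential Theory in the Complex Plane}
(Cambridge University Press, 1995).

\bibitem{MY}
J.~M\"uller and A.~Yavrian, Bull.\ London Math.\ Soc.\ {\bf 34}, 189 (2002).

\bibitem{BZ}
T.~Banks and A.~Zaks, Nucl.\ Phys.\ B {\bf 196}, 189 (1982).

\bibitem{GG}
E.~Gardi and G.~Grunberg, {\em Conformal expansions and renormalons},
hep-ph/0107300.

\bibitem{CKT}
K.~G.~Chetyrkin, A.~L.~Kataev and F.~V.~Tkachov, Nucl.\ Phys.\ B {\bf 174}, 345
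(1980).

\bibitem{PT}
E.~Poppitz and S.~P.~Trivedi, Phys.\ Lett.\ B {\bf 401}, 38 (1997).

\end{thebibliography}

\end{document}
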